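\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\title[Set mappings on power sets]{Set mappings on power sets: the parameters of Erd\H os, Hajnal and Spencer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-element set, and let $H(n)$ be the least $k$ for which there is a mapping $f:2^X\to X$ with $\{f(A):A\subseteq Y\}=X$ for every $Y\subseteq X$ of size at least $k$. In 1968, Erd\H os and Hajnal conjectured that $H(n)-\log_2 n$ tends to infinity. We disprove this by showing that $H(n)<\log_2 n+16$ for all large $n$. We also consider the size $h(n)$ of the largest independent set guaranteed for mappings with $f(A)\notin A$, which was studied by Erd\H os and Spencer in 1971, and prove that $h(n)=\lfloor \log_2 n-\log_2\log_2 n+2+o(1)\rfloor$.
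\end{abstract}

\maketitle

\section{Introduction}

Extremal questions on finite set mappings go back to Erd\H os and Hajnal \cite{EH58}. Most of the later work deals with mappings defined on sets of one fixed size; see Conlon, Fox and Sudakov \cite{CFS}, Caro, Patk\'os, Tuza and Vizer \cite{CPTV}, and Gishboliner, Jin and Sudakov \cite{GJS}. Here we consider mappings defined on \emph{all} subsets of a finite set, and settle two problems raised in \cite{EH68} and \cite{ES71}.

\subsection{Definitions and notation}

Throughout, $X$ is a set of $n\ge 2$ elements, $2^X$ is its power set, and $\log$ is the logarithm to base $2$. We work with two classes of mappings:
\begin{itemize}
\item $F_n:=\{f:2^X\to X\}$,
\smallskip
\item $F_n^*:=\{f\in F_n: f(A)\notin A \text{ for every } A\ne X\}$.
\end{itemize}
For $f\in F_n$, a set $Y\subseteq X$ is called
\begin{itemize}
\item \textit{$f$-full,} if $\{f(A):A\subseteq Y\}=X$, and
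\smallskip
\item \textit{$f$-independent,} if $f(A)\notin Y$ for all $A\subseteq Y$.
\end{itemize}
We say that $A$ \textit{destroys} $Y$ if $A\cup\{f(A)\}\subseteq Y$. So the $f$-independent sets are those that no set destroys. They correspond to the $f$-exclusive subgraphs of \cite{CPTV}.

\subsection{The parameters and their history}

Let
\begin{align*}
H(n)&:=\min\{k:\text{for some } f\in F_n,\text{ all sets of size at least $k$ are $f$-full}\},\\
H^*(n)&:=\min\{k:\text{for some } f\in F_n^*,\text{ all sets of size at least $k$ are $f$-full}\},\\
h(n)&:=\max\{k:\text{every } f\in F_n^*\text{ has an $f$-independent set of size $k$}\}.
\end{align*}

Erd\H os and Hajnal \cite{EH68} proved
\[
\log n<H^*(n)<\log n+(3+o(1))\log\log n
\]
and conjectured that $H^*(n)-\log n\to\infty$. The functions $H$ and $H^*$ differ by at most one (Proposition~\ref{basic}), so the conjecture can equally be stated for $H$. In that form it is Problem~624 in the collection \cite{Bl}. The progress recorded there is due to Alon. He showed that $H(2^k)\ge k+1$ for large $k$, and more strongly that for $n=2^k$ every mapping misses a constant proportion of $X$ on the subsets of some $k$-set. A union bound for a uniformly random mapping gives $H(n)\le\log n+2\log\log n+O(1)$, and we know of no earlier upper bound of the form $\log n+o(\log\log n)$.

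For the third parameter, Erd\H os and Spencer \cite{ES71} obtained
\[
\log n-(1+o(1))\log\log n<h(n)<\log n+(3+o(1))\log\log n.
\]

\subsection{Our results}

The main result is that the conjecture of Erd\H os and Hajnal is false.

\begin{thm}\label{main}
For every sufficiently large $n$,
\[
H(n)\le 3\left\lceil\frac{\log n}{3}\right\rceil+13<\log n+16 .
\]
In particular, both $H(n)$ and $H^*(n)$ are $\log n+O(1)$.
\end{thm}

An additive constant is really needed.

\begin{thm}\label{lower}
We have $H(n)\ge\log n+1-o(1)$ and $H^*(n)\ge \log n+2-o(1)$.
\end{thm}

For independent sets we find the threshold asymptotically.

\begin{thm}\label{indep}
For every $\varepsilon>0$ and all sufficiently large $k$, the following hold.
\begin{enumerate}
\item If $n\ge(1+\varepsilon)k2^{k-2}$, then $h(n)\ge k$.
\item If $n\le(1-\varepsilon)k2^{k-2}$, then $h(n)<k$.
\end{enumerate}
Consequently, $h(n)=\lfloor\log n-\log\log n+2+o(1)\rfloor$.
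\end{thm}

Thus $h(n)$ is determined exactly, unless $\log n-\log\log n$ is within $o(1)$ of an integer.

\subsection{The method and related work}

Several exact results in \cite{CPTV} follow one plan. The copies that a single edge can destroy are counted, sometimes with the help of supersaturation, and the resulting bound is matched by a mapping in which nothing is wasted. Two kinds of such mappings are used there. For exclusive stars the vertex set is a finite field, and the conflicts are organized by the cosets of a multiplicative subgroup \cite[Section~6]{CPTV}. For free triangles and matchings, Hall's theorem gives each copy a destroying edge of its own \cite[Sections~4 and~5]{CPTV}. We use counting together with Hall's theorem for Theorem~\ref{indep}. Our construction for Theorem~\ref{main} resembles the one for stars in that it can also be described by multiplicative cosets.

Both of our constructions fail on some exceptional zero-sum sets, and the main additional step is to repair these failures. An exceptional set has exponentially many supersets with $t$ further elements inside a given $Y$. We show that each such superset is needed for a much smaller number of different values. Assigning one of these values to it at random then repairs all failures simultaneously.

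Several ingredients come from elsewhere. A mapping for which all $k$-sets are full can be viewed as a decoder for a write-once memory \cite{RS}, or as a zero-error disperser for zero-fixing sources, cf.\ \cite{CS,PR}. The subgroups given by our cosets are known in coding theory as the Wozencraft ensemble. Shpilka \cite{Sh} applied this ensemble to write-once memories, in a different way, and he also stored the name of a suitable linear map next to the message. Letting one part of the output select the map that produces the next part is a device from the theory of extractors \cite{GRS}. The passage to linearly independent sets in Lemma~\ref{good} is the argument of Zyablov and Pinsker \cite{ZP}. Sidorenko \cite{Si} used zero-sum sets to build hypergraphs with small codegrees and small independence number. Treating the rare sets missed by a construction in a separate step is an idea that we learned from Pikhurko's Tur\'an systems \cite{Pi}.

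\subsection{Organization of the paper}

Section~2 compares the three parameters, and Section~3 contains four auxiliary lemmas. Theorems~\ref{main} and~\ref{lower} are proved in Section~4, and Theorem~\ref{indep} in Section~5. Some questions that remain are listed in Section~6.

\section{Basic connections between the parameters}

\begin{proposition}\label{basic}
We have $\log n\le H(n)\le H^*(n)\le H(n)+1$ and $h(n)<H^*(n)$.
\end{proposition}

\begin{proof}
An $f$-full set has at least $n$ subsets, which gives the first inequality. The second one follows from $F_n^*\subseteq F_n$.

For the third, take $f\in F_n$ attaining $H(n)$. Whenever $A\neq X$ and $f(A)\in A$, replace $f(A)$ by an element outside $A$. This gives some $f^*\in F_n^*$. If $|Y|\ge H(n)+1$ and $x\in X$, then $Y\setminus\{x\}$ is $f$-full, so $f(A)=x$ for some $A\subseteq Y\setminus\{x\}$. This value has not been changed, hence $Y$ is $f^*$-full.

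Finally, a nonempty $f$-full set is not $f$-independent, so $h(n)<H^*(n)$.
\end{proof}

\section{Tools}

We identify sets with their characteristic vectors over $\F_2$. If $v$ maps a finite set into a vector space over $\F_2$, then we write $v(A)=\sum_{a\in A}v(a)$. A \textit{zero-sum set} is a \emph{nonempty} set $A$ with $v(A)=0$. The first three lemmas are standard.

\begin{lemma}\label{zerosum}
Let $V$ be an $r$-dimensional vector space over $\F_2$ and let $v:Z\to V$.
\begin{enumerate}
\item If $|Z|\ge r+1$, then $Z$ contains a zero-sum set.
\item If $|Z|\ge r+3$, then $Z$ contains a zero-sum set of size at most $\frac47|Z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $A\subseteq Z$ with $v(A)=0$ form a subspace of dimension at least $|Z|-r$, and (1) follows. For (2), take a $3$-dimensional subspace of it. Every element of $Z$ lies in none or in four of its seven nonempty members, so their average size is at most $\frac47|Z|$.
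\end{proof}

\begin{lemma}\label{linind}
Let $V$ be a finite vector space over $\F_2$, and let $v:X\to V$ be chosen uniformly at random. If $A_1,\dots,A_s\subseteq X$ are linearly independent, then $v(A_1),\dots,v(A_s)$ are independent and uniformly distributed in $V$.
\end{lemma}

\begin{proof}
The linear map $v\mapsto(v(A_1),\dots,v(A_s))$ is onto $V^s$, so all its fibers have the same size.
\end{proof}

\begin{lemma}\label{hall}
Let $d\ge1$. Suppose that in a finite bipartite graph with parts $U_1,U_2$ all degrees in $U_1$ are at least $d$ and all degrees in $U_2$ are at most $d$. Then some matching covers $U_1$.
\end{lemma}

\begin{proof}
At least $d|U|$ edges leave a set $U\subseteq U_1$, so $U$ has at least $|U|$ neighbors. Now apply Hall's theorem.
\end{proof}

The last lemma is our supersaturation statement. It gains a factor $2-o(1)$ over plain averaging. The same factor appears in de Caen's bound \cite{dC} on Tur\'an numbers when the edges are half as large as the sets to be covered.

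\begin{lemma}\label{cover}
For every integer $j\ge2$ there is a $\delta_j>0$ with the following property. Let $W$ be a nonempty finite set, and let $\cF$ be a family of at most $2^{j+1}-3$ subsets of $W$, each of size at least $(\frac12-\delta_j)|W|$. Then some set of at most $j$ points meets all members of $\cF$.
\end{lemma}

\begin{proof}
Put $N=2^{j+1}-3$ and $\delta=\delta_j=1/(N2^{N+4})$. We allow repeated members and add copies of $W$ until $\cF$ has exactly $N$ members. The average degree of a point is at least $(\frac12-\delta)N\ge\frac N2-\frac14$. Let $\rho$ be the proportion of points of degree at least $\frac{N+1}2$. As $N$ is odd, the average degree is at most $\frac{N-1}{2}+\rho N$, so $\rho\ge\frac1{4N}$.

Classify these points according to the members of $\cF$ that contain them. There are at most $2^N$ classes, so some class $P$ has size at least $4\delta|W|$. We take our first point from $P$. The members not containing it number at most $\frac{N-1}2=2^j-2$. They are subsets of $W\setminus P$, and each has size at least $(\frac12-\delta)|W|>\frac12|W\setminus P|$.

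So in any nonempty collection of these members, more than half have a common point. Hence one further point reduces a collection of at most $2^i-2$ members to one of at most $2^{i-1}-2$ members. After $j-1$ such steps no member is left.
\end{proof}

The $2^{j+1}-2$ affine hyperplanes of $\F_2^j$ show that the number $2^{j+1}-3$ cannot be increased. When applying the lemma, we call a subset of $W$ \textit{small} if it has fewer than $(\frac12-\delta_j)|W|$ elements. By Chebyshev's inequality, for fixed $j$ only $o(2^{|W|})$ subsets are small.

\section{The appearance of $f$-full sets: $H(n)$ and $H^*(n)$}

\subsection{The upper bound}

In this subsection $n$ is sufficiently large. We put
\[
\ell=\left\lceil\frac{\log n}{3}\right\rceil,\qquad q=2^\ell,\qquad m=3\ell,
\]
so that $n\le 2^m=q^3$, and we let $t$ be the least odd integer with $t\ge m/7$. Stirling's formula gives $\binom{3t}{t}=(27/4)^{t+o(t)}$ and $\binom{5t}{t}=(3125/256)^{t+o(t)}$. Changing the upper entries by $O(1)$ changes these numbers by a bounded factor. Since $\frac17\log\frac{27}{4}=0.3935\ldots$ and $\frac17\log\frac{3125}{256}=0.5156\ldots$, we have
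\begin{equation}\label{binom}
\binom at\ge 2^{0.393m}\ \text{ for } a\ge\frac{3m}7,
\qquad
\binom bt\le 2^{0.516m}\ \text{ for } 0\le b\le\frac{5m}7+5 .
\end{equation}

Let $\F$ be the field with $q^2$ elements, and let $I=\{0,1,\dots,q\}$. The subgroup $\F_q^*$ has $q+1$ cosets in $\F^*$. Adding $0$ to each of them, we obtain sets $L_j$, $j\in I$. Every $L_j$ has the form $c\,\F_q$, so it is an additive subgroup, and $\F/L_j$ is an $\ell$-dimensional vector space over $\F_2$. A nonzero element of $\F$ lies in exactly one $L_j$, while $0$ lies in all of them.

A \textit{labeling} $\omega$ is a collection of maps $\omega_\sigma:X\to\F$, one for each word $\sigma$ of length $0$, $1$ or $2$ over the alphabet $I$. The empty word is denoted by $\lambda$. Given a labeling and a nonempty set $A\subseteq X$, define $C_0(A)=\{\lambda\}$ and
\[
C_{i+1}(A)=\{\sigma j:\ \sigma\in C_i(A),\ j\in I,\ \omega_\sigma(A)\in L_j\}\qquad(i=0,1,2).
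\]
The words in $C(A):=C_3(A)\subseteq I^3$ are the \textit{candidates} of $A$. Thus
\begin{equation}\label{cand}
x_1x_2x_3\in C(A)\iff
\omega_\lambda(A)\in L_{x_1},\quad \omega_{x_1}(A)\in L_{x_2},\quad \omega_{x_1x_2}(A)\in L_{x_3}.
\end{equation}
If $z_i(A)$ is the number of words $\sigma\in C_i(A)$ with $\omega_\sigma(A)=0$, then
\begin{equation}\label{growth}
|C_{i+1}(A)|=|C_i(A)|+q\,z_i(A).
\end{equation}
A nonempty set is \textit{regular} if it has exactly one candidate, and \textit{singular} otherwise.

For a fixed word, (\ref{cand}) is a homogeneous system of $m$ linear equations in $A$ over $\F_2$. So every set of more than $m$ elements has, for each word in $I^3$, a subset having that word as a candidate. A regular set can simply be mapped to its candidate. The candidates of singular sets will be taken over by their supersets. To this end, for $B\subseteq X$ let
\[
M(B)=\bigcup\{C(A):\ A\subseteq B,\ |B\setminus A|=t,\ A\text{ is singular}\}.
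\]
We call a labeling \textit{good} for an $(m+4)$-element set $Z\subseteq X$ if $|M(B)|\le2^{0.392m}$ holds for every $B\subseteq Z$ with $|B|\le\frac{5m}{7}+5$.

\begin{lemma}\label{good}
Let $Z\subseteq X$ have $m+4$ elements, and choose all values $\omega_\sigma(a)$ independently and uniformly from $\F$. Then the probability that $\omega$ is not good for $Z$ is at most $2^{-m^2/120}$.
\end{lemma}

\begin{proof}
Put $s=\lceil0.058m\rceil$ and consider the following two events.
\begin{itemize}
\item[$(a)$] Some nonempty $A\subseteq Z$ has more than $3qm$ candidates.
\item[$(b)$] For some $B\subseteq Z$ with $|B|\le\frac{5m}7+5$, at least $2^s$ of the sets $A\subseteq B$ with $|B\setminus A|=t$ are singular.
\end{itemize}
If neither occurs, then $|M(B)|\le 2^s\cdot3qm\le2^{0.392m}$ for every relevant $B$, because $0.058+\frac13<0.392$. So it is enough to bound the probabilities of $(a)$ and $(b)$.

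For $(a)$, fix a nonempty set $A$. By Lemma~\ref{linind} each $\omega_\sigma(A)$ is uniform in $\F$, and these values are independent for different $\sigma$. If $i\le3$ and all of $z_0(A),\dots,z_{i-1}(A)$ are less than $m$, then (\ref{growth}) gives $|C_i(A)|\le 1+3q(m-1)\le3qm$. Hence $|C(A)|>3qm$ implies that for some $i\in\{0,1,2\}$ we have both $|C_i(A)|\le 3qm$ and $z_i(A)\ge m$. The set $C_i(A)$ is determined by the maps $\omega_\sigma$ with $\sigma$ shorter than $i$. Conditioned on these maps, $z_i(A)$ is binomial with $|C_i(A)|$ trials and success probability $q^{-2}$. Therefore
\[
\PP\big(|C(A)|>3qm\big)\le3\binom{3qm}{m}q^{-2m}\le3\left(\frac{3e}{q}\right)^m .
\]
Summing over the subsets of $Z$, we see that $(a)$ has probability at most $2^{-m^2/3+O(m)}$.

For $(b)$, note that a nonempty set $A$ is regular exactly when $z_0(A)=z_1(A)=z_2(A)=0$, which has probability $(1-q^{-2})^3$. So $A$ is singular with probability at most $3q^{-2}$. This event depends only on the values $\omega_\sigma(A)$. By Lemma~\ref{linind}, any $s$ given linearly independent sets are therefore all singular with probability at most $(3q^{-2})^s$. Among $2^s$ distinct vectors over $\F_2$ there are always $s$ linearly independent ones. Using (\ref{binom}) and $q^2=2^{2m/3}$, the probability that a fixed $B$ is as in $(b)$ is at most
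\[
\left(\binom{|B|}{t}\cdot 3q^{-2}\right)^s\le\left(3\cdot2^{0.516m-2m/3}\right)^s\le2^{-0.15ms}\le2^{-0.0087m^2}.
\]
There are at most $2^{m+4}$ choices for $B$. As $0.0087>\frac1{120}$, the lemma follows.
\end{proof}

The bound of Lemma~\ref{good} is too weak for a union bound over all sets $Z$. We therefore use many labelings, and let the four smallest elements of a set decide which one applies to it.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $k=m+13$, and fix a linear order on $X$. For a $k$-set $Y$, let $Y^-$ consist of its nine smallest elements, and let $Y^+=Y\setminus Y^-$. Then $|Y^+|=m+4$.

\medskip

First we choose the labelings. For every $4$-set $S\subseteq X$ take a random labeling $\omega^S$ as in Lemma~\ref{good}, independently for different $S$. For a given $k$-set $Y$ there are $\binom94=126$ such sets $S\subseteq Y^-$. The probability that none of their labelings is good for $Y^+$ is at most $2^{-126m^2/120}=2^{-1.05m^2}$. The number of $k$-sets is at most $n^k\le2^{m^2+13m}$. Hence we can fix the labelings so that
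\begin{equation}\label{seed}
\text{for every $k$-set $Y$ there is a $4$-set $S\subseteq Y^-$ such that $\omega^S$ is good for $Y^+$.}
\end{equation}
We write $C^S$ and $M^S$ for the functions $C$ and $M$ that belong to $\omega^S$.

\medskip

Next we define a random mapping $g:2^X\to I^3$. Write each set $D$ with $|D|\ge5$ as a disjoint union $D=S\cup B$, where $S$ consists of the four smallest elements of $D$.
\begin{itemize}
\item If $|B|$ is even and $B$ is regular under $\omega^S$, then $g(D)$ is the unique word in $C^S(B)$.
\item If $|B|$ is odd and $M^S(B)\neq\emptyset$, then $g(D)$ is a uniformly random word in $M^S(B)$. These choices are independent for different sets $D$.
\end{itemize}
All other values of $g$ are fixed arbitrarily.

\medskip

Consider a $k$-set $Y$ and a word $x=x_1x_2x_3\in I^3$. We estimate the probability that no subset of $Y$ is mapped to $x$. Take $S$ as in (\ref{seed}), and define
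\[
v:Y^+\to\F_2\oplus(\F/L_{x_1})\oplus(\F/L_{x_2})\oplus(\F/L_{x_3})
\]
by
\[
v(a)=\big(1,\ \omega^S_\lambda(a)+L_{x_1},\ \omega^S_{x_1}(a)+L_{x_2},\ \omega^S_{x_1x_2}(a)+L_{x_3}\big).
\]
The target space has dimension $m+1=|Y^+|-3$. By Lemma~\ref{zerosum}(2), there is a zero-sum set $A\subseteq Y^+$ with $|A|\le\frac47(m+4)$. The first coordinate shows that $|A|$ is even, and by (\ref{cand}) the other coordinates show that $x\in C^S(A)$. Neither $S$ nor $A$ depends on the random choices in $g$.

If $A$ is regular under $\omega^S$, then $g(S\cup A)=x$ with certainty.

Suppose that $A$ is singular. Consider the sets $B=A\cup T$, where $T$ is a $t$-subset of $Y^+\setminus A$. Since $|Y^+\setminus A|\ge\frac{3m}7$, by (\ref{binom}) there are at least $2^{0.393m}$ of them. Each such $B$ has odd size, and $x\in M^S(B)$. Moreover,
\[
|B|\le\frac47(m+4)+\frac m7+2\le\frac{5m}7+5,
\]
so $|M^S(B)|\le2^{0.392m}$, as $\omega^S$ is good for $Y^+$. Thus the events $g(S\cup B)=x$ are independent, and each has probability at least $2^{-0.392m}$. The probability that none of them occurs is at most
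\[
\left(1-2^{-0.392m}\right)^{2^{0.393m}}\le\exp\left(-2^{0.001m}\right).
\]

There are at most $n^k(q+1)^3=2^{O(m^2)}$ pairs $(Y,x)$. So with positive probability, $g$ takes every value in $I^3$ on the subsets of every $k$-set. Since $|I^3|\ge n$, we can compose such a $g$ with a surjection $I^3\to X$. For the resulting $f\in F_n$, all sets of size at least $k$ are $f$-full. This proves $H(n)\le m+13$, and the last assertion of the theorem follows from Proposition~\ref{basic}.
\end{proof}

\noindent\textbf{Remark.} The size of the ground set, as opposed to the number of values, was used only in the last two union bounds. Fix $c\ge1$ and an integer $r$ with $\binom{r}{\lfloor r/2\rfloor}>120c$, and replace $9$ and $4$ in the proof by $r$ and $\lfloor r/2\rfloor$. For large $n$ we obtain an $n$-coloring of all subsets of a set of size at most $n^c$ in which every set of at least $\log n+r+7$ elements has subsets of all colors.

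\subsection{The lower bound}

\begin{proof}[\textbf{Proof of Theorem \ref{lower}}]
Let $k$ be either $H(n)$ or $H^*(n)-1$, and let $f$ be a mapping attaining the parameter in question. By Theorem~\ref{main}, $k=\log n+O(1)$. In both cases,
\begin{equation}\label{outside}
\text{for every $k$-set $Y$ and every $x\in X\setminus Y$ there is an $A\subseteq Y$ with $f(A)=x$.}
\end{equation}
In the first case this is clear. In the second case $Y\cup\{x\}$ is an $f$-full proper subset of $X$, and a subset of it that is mapped to $x$ cannot contain $x$.

Fix $j\ge2$, and let $W\subseteq X$ have $k+j$ elements. For $x\in X\setminus W$ put $\cF_x=\{A\subseteq W:f(A)=x\}$. These families are pairwise disjoint, so all but $o(2^k)$ of them contain no small subset of $W$. By (\ref{outside}), no set of at most $j$ points meets every member of $\cF_x$. Lemma~\ref{cover} now shows that $|\cF_x|\ge2^{j+1}-2$ for at least $n-o(2^k)$ elements $x$. Hence
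\[
\big(n-o(2^k)\big)(2^{j+1}-2)\le2^{k+j},
\]
that is, $2^k\ge(2-2^{1-j}-o(1))n$. As $j$ was arbitrary, $k\ge\log n+1-o(1)$.
\end{proof}

\section{The appearance of $f$-independent sets: $h(n)$}

The first part of Theorem~\ref{indep} comes from counting the sets that destroy a random set. For the second part, Hall's theorem provides a destroying set for each long zero-sum set, and the short zero-sum sets are handled through their supersets, as the singular sets were in Section~4.

\begin{proof}[\textbf{Proof of Theorem \ref{indep}}]
We may assume that $\varepsilon<1$.

To prove (1), let $n\ge(1+\varepsilon)k2^{k-2}$ and $f\in F_n^*$. Fix $j\ge 2$ with $2^{j+1}/(1+\varepsilon)<2^{j+1}-2$, put $K=k+j$, and let $W$ be a uniformly random $K$-subset of $X$. For $0\le a<K$, the expected number of $a$-sets destroying $W$ is
\[
\binom na\binom{n-a-1}{K-a-1}\Big/\binom nK=\binom Ka\frac{K-a}{n-a}.
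\]
Summing over $a$, the expected number of all sets destroying $W$ is at most
\[
\frac{K2^{K-1}}{n-K}\le\frac{2^{j+1}}{1+\varepsilon}+o(1).
\]
The expected number of small subsets of $W$ destroying $W$ is at most $\frac{K}{n-K}\cdot o(2^K)=o(1)$. By Markov's inequality, some $W$ is destroyed by at most $2^{j+1}-3$ sets, none of them small. By Lemma~\ref{cover}, there are $j$ points of $W$ that meet all these sets. Deleting them leaves an $f$-independent set of size $k$.

\medskip

To prove (2), put
\[
t=\lceil\varepsilon k/4\rceil,\qquad d=\lfloor k/2\rfloor-t .
\]
For large $k$ we have $n\le(1-\varepsilon)k2^{k-2}\le d2^{k-1}$, so there is a map $v:X\to\F_2^{k-1}$ that takes each value at most $d$ times. Hence every set can be extended to a zero-sum set by one new element in at most $d$ ways. Call a zero-sum set \textit{short} if it has at most $d$ elements, and \textit{long} if its size is between $d+1$ and $k$. By Lemma~\ref{zerosum}(1), every $k$-set contains a short or a long zero-sum set.

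Let $\Gamma$ be the graph whose vertices are the subsets of $X$ of size less than $k$, two distinct sets being adjacent if both arise from the same zero-sum set by deleting one element. Its maximum degree $\Delta$ is at most $dk\le k^2/2$. Mark each vertex independently with probability $k^{-2}$, and call a vertex \textit{reserved} if it is marked and none of its neighbors is. No two reserved vertices are adjacent, and each vertex is reserved with probability at least $k^{-2}(1-\Delta k^{-2})\ge1/(2k^2)$.

For a vertex $A$ of $\Gamma$, let
\[
Q(A)=\{b\in X\setminus A:\ v(b)=v(A\setminus T)\text{ for some $t$-set }T\subseteq A\}.
\]
Then $|Q(A)|\le d\binom{|A|}{t}$. Whenever $Q(A)\ne\emptyset$, choose $\beta(A)\in Q(A)$ uniformly at random, independently of all other choices and of the marks. If such an $A$ is reserved, we set $f(A)=\beta(A)$.

We claim that with positive probability these values destroy every $k$-set $Y$ containing a short zero-sum set. Given such a $Y$, fix a short zero-sum set $Z\subseteq Y$ and an element $b\in Z$, and let
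\[
\cA=\{(Z\setminus\{b\})\cup T:\ T\subseteq Y\setminus Z,\ |T|=t\}.
\]
We have $|\cA|\ge\binom{k-d}{t}$. Every $A\in\cA$ satisfies $b\in Q(A)$ and $|Q(A)|\le k\binom{d+t}{t}$. At most $1+\Delta^2\le k^4$ vertices of $\Gamma$ lie within distance $2$ of a given vertex. So we can greedily select at least $|\cA|/k^4$ members of $\cA$ whose closed neighborhoods in $\Gamma$ are pairwise disjoint. For the selected sets, the events ``$A$ is reserved and $\beta(A)=b$'' are independent, and each of them implies that $A$ destroys $Y$. Since $d+t\le k/2$ and $k-d\ge k/2+t$,
\[
\binom{k-d}{t}\Big/\binom{d+t}{t}\ge\left(\frac{k-d}{d+t}\right)^t\ge\left(1+\frac\varepsilon2\right)^{\varepsilon k/4}.
\]
Thus the probability that none of these events occurs is at most
\[
\exp\left(-\frac{(1+\varepsilon/2)^{\varepsilon k/4}}{2k^7}\right).
\]
There are at most $n^k=2^{O(k^2)}$ sets $Y$, and the claim follows. Fix an outcome for which it holds.

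It remains to destroy the long zero-sum sets. Form a bipartite graph between the long zero-sum sets and the unreserved vertices of $\Gamma$, joining $B$ to the unreserved sets among $B\setminus\{b\}$, $b\in B$. These $|B|$ sets form a clique in $\Gamma$, so at most one of them is reserved, and $B$ has degree at least $|B|-1\ge d$. On the other side all degrees are at most $d$. By Lemma~\ref{hall}, some matching covers all long zero-sum sets. If $B$ is matched to $B\setminus\{b\}$, we set $f(B\setminus\{b\})=b$. Then $B\setminus\{b\}$ destroys every set containing $B$.

No set has received two values, and all values chosen so far satisfy $f(A)\notin A$. Any extension to a mapping $f\in F_n^*$ has no $f$-independent set of size $k$. As subsets of independent sets are independent, $h(n)<k$.

\medskip

Finally, let $u=\log n-\log\log n+2$. If $k=u+O(1)$, then $k2^{k-2}=(1+o(1))2^{k-u}n$. For a fixed $\gamma>0$ and large $n$, apply (1) with $k=\lfloor u-\gamma\rfloor$ and (2) with $k=\lfloor u+\gamma\rfloor+1$. We obtain $\lfloor u-\gamma\rfloor\le h(n)\le\lfloor u+\gamma\rfloor$, which is the stated formula.
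\end{proof}

\section{Closing remarks}

We made no serious attempt to optimize the constant in Theorem~\ref{main}. Of the thirteen extra elements, nine select a labeling, one pays for the parity condition, and three provide a zero-sum set that is not too large. By Theorem~\ref{lower}, at least $1-o(1)$ extra elements are needed.

\begin{problem}
Determine the lower and upper limits of $H(n)-\log n$. In particular, is $H(2^m)\le m+2$ for all large $m$?
\end{problem}

The mapping in the proof of Theorem~\ref{main} uses randomness twice, for the labelings and for the repair of the singular sets.

\begin{problem}
Find a mapping $f\in F_n$, computable in time polynomial in $|A|$ and $\log n$, for which all sets of size at least $\log n+O(1)$ are $f$-full.
\end{problem}

Theorem~\ref{indep} leaves two possible values of $h(n)$ when $n$ is close to a number of the form $k2^{k-2}$.

\begin{problem}
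Let $n_k$ be the least $n$ with $h(n)\ge k$. Determine the order of magnitude of $n_k-k2^{k-2}$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bl}
Bloom, T. F., Erd\H os Problem \#624. \url{https://www.erdosproblems.com/624}

\bibitem{dC}
de Caen, D., Extension of a theorem of Moon and Moser on complete subgraphs. Ars Combinatoria, 16 (1983), 5--10.

\bibitem{CPTV}
Caro, Y., Patk\'os, B., Tuza, Zs., Vizer, M., Edge mappings of graphs: Ramsey-type parameters. arXiv preprint, first version February 2024.

\bibitem{CS}
Cohen, G., Shinkar, I., Zero-fixing extractors for sub-logarithmic entropy. In: Automata, Languages, and Programming (ICALP 2015), 343--354.

\bibitem{CFS}
Conlon, D., Fox, J., Sudakov, B., Short proofs of some extremal results II. Journal of Combinatorial Theory, Series B, 121 (2016), 173--196.

\bibitem{EH58}
Erd\H os, P., Hajnal, A., On the structure of set-mappings. Acta Math. Acad. Sci. Hungar., 9 (1958), 111--131.

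\bibitem{EH68}
Erd\H os, P., Hajnal, A., On a combinatorial problem (in Hungarian). Mat. Lapok, 19 (1968), 345--348.

\bibitem{ES71}
Erd\H os, P., Spencer, J., On a problem of Erd\H os and Hajnal (in Hungarian). Mat. Lapok, 22 (1971), 1--2.

\bibitem{GRS}
Gabizon, A., Raz, R., Shaltiel, R., Deterministic extractors for bit-fixing sources by obtaining an independent seed. SIAM Journal on Computing, 36(4) (2006), 1072--1094.

\bibitem{GJS}
Gishboliner, L., Jin, Z., Sudakov, B., Set mappings for general graphs. arXiv:2601.00766, 2026.

\bibitem{Pi}
Pikhurko, O., Constructions of Tur\'an systems that are tight up to a multiplicative constant. arXiv:2406.07443, 2024.

\bibitem{PR}
Pudl\'ak, P., R\"odl, V., Extractors for small zero-fixing sources. arXiv:1904.07949, 2019.

\bibitem{RS}
Rivest, R. L., Shamir, A., How to reuse a ``write-once'' memory. Information and Control, 55 (1982), 1--19.

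\bibitem{Sh}
Shpilka, A., New constructions of WOM codes using the Wozencraft ensemble. arXiv:1110.6590, 2011.

\bibitem{Si}
Sidorenko, A., Extremal problems on the hypercube and the codegree Tur\'an density of complete $r$-graphs. arXiv:1710.08228, 2017.

\bibitem{ZP}
Zyablov, V. V., Pinsker, M. S., List concatenated decoding (in Russian). Problemy Peredachi Informatsii, 17(4) (1981), 29--33.

\end{thebibliography}
\end{document}
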